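# Boundary rigidity for critical metrics of the volume functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Miao–Tam critical metric is determined, up to coverings, by its scalar curvature and by the induced metric and mean curvature of one boundary component. We use this to classify all such metrics with an Einstein boundary component, with no assumption on the interior curvature. In particular, a simply connected one with round boundary is a geodesic ball in a space form. We also show that the parallel Ricci hypothesis in a theorem of Baltazar and Ribeiro can be replaced by the single scalar condition $\partial_\nu|\mathrm{Ric}|^2=0$ on one boundary component. Finally, in each dimension $n\ge4$ we construct simply connected critical metrics with connected boundary that are not geodesic balls.

## 1. Introduction

A *Miao–Tam critical metric* $(M^n,g,f)$, $n\ge3$, consists of a compact connected Riemannian manifold with nonempty boundary and a function $f$, both smooth up to the boundary, such that
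$$-(\Delta f)g+\nabla^2f-f\,\mathrm{Ric}=g,\qquad f^{-1}(0)=\partial M. \tag{1.1}$$
This is the Euler–Lagrange equation for the volume among metrics with prescribed constant scalar curvature and prescribed boundary metric [MT1]. The scalar curvature $R$ of a solution is constant. We assume neither orientability nor $f>0$. A *geodesic ball* always means a geodesic ball in a simply connected space form.

### Known results

*Conditions on the Ricci tensor.* Miao and Tam [MT2, Theorem 1.1] proved that an Einstein critical metric is a geodesic ball. We use this theorem below. Baltazar and Ribeiro [BR] proved an integral formula that gives the same conclusion when $\nabla\mathrm{Ric}=0$. After partial results in [SW, SB], Zhang [Z1, Z2] obtained it in 2026 when the Ricci tensor is cyclic parallel on $M$, that is, $(\nabla_X\mathrm{Ric})(X,X)=0$ for all $X$.

*Round or Einstein boundary.* Miao and Tam [MT2] asked which critical metrics have boundary isometric to a round sphere. They answered this for locally conformally flat metrics, and constructed warped product examples and $\mathbb Z_2$-quotients of them. In dimension four, conformal flatness was weakened to Bach-flatness in [BDR] and to harmonic curvature in [KS]. Baltazar, Batista and Bezerra [BBB] classified the Bach-flat and harmonic Weyl cases in higher dimensions as well. Without such interior assumptions, sharp bounds for the boundary area are known, with rigidity in the case of equality [BDRR, BS].

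Each of these classification theorems assumes a curvature equation throughout $M$. Our hypotheses concern a single boundary component.

### New results

Let $\nu$ be the outward unit normal and $H=\operatorname{div}_{\partial M}\nu$. On each boundary component $H$ is a nonzero constant. Write $E=\mathrm{Ric}-\frac Rng$, and let $Z$ be the trace-free Ricci tensor of the induced metric on $\partial M$. The Cotton tensor is $C_{ijk}=\nabla_iR_{jk}-\nabla_jR_{ik}$.

**Theorem A.** *On the boundary of every Miao–Tam critical metric,*
$$\langle\nabla f,\nabla|\mathrm{Ric}|^2\rangle=\frac{2n^2}{(n-1)^2}E(\nu,\nu)^2+\frac{n+2}{6(n-1)}|Z|^2. \tag{1.2}$$
*For any one component $\Sigma$ of $\partial M$, the following are equivalent:*

1. *$\int_\Sigma\langle\nabla f,\nabla|\mathrm{Ric}|^2\rangle\le0$;*
2. *$(\nabla_X\mathrm{Ric})(X,X)=0$ for all $x\in\Sigma$ and $X\in T_xM$;*
3. *$(M,g)$ is a geodesic ball.*

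In particular, a critical metric with $|\mathrm{Ric}|$ constant is a geodesic ball. Theorem A contains the rigidity theorem of [BR] and the Miao–Tam case of [Z1, Z2]. Since $\nabla f=-\nu/H$ on the boundary, it also gives the integral formula
$$\int_M\Delta|\mathrm{Ric}|^2+\int_{\partial M}H\Big(\frac{2n^2}{(n-1)^2}E(\nu,\nu)^2+\frac{n+2}{6(n-1)}|Z|^2\Big)=0 .$$
Thus, if $f>0$ in the interior, then $\int_M\Delta|\mathrm{Ric}|^2\le0$, with equality only for geodesic balls.

**Theorem B.** *Let $(M,g,f)$ be a Miao–Tam critical metric and $(\Sigma,h)$ a boundary component. Then $\mathrm{Ric}_h=(n-2)kh$ for a constant $k$ if and only if $C(\nu,\cdot,\cdot)=0$ along $\Sigma$. If these conditions hold, then $(M,g)$ is one of the following:*

- *(a) a geodesic ball;*
- *(b) a warped product $([0,\ell]\times\Sigma,\ dr^2+\rho(r)^2h)$ with $f=f(r)$, where*
$$\rho''+\frac{R}{n(n-1)}\rho=\mu\rho^{1-n}\quad\text{for a constant }\mu>0;$$
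- *(c) the quotient of a warped product as in (b) by a free isometric involution $(r,x)\mapsto(\ell-r,\sigma(x))$.*

The only free isometric involution of a round sphere is the antipodal map. We therefore obtain a complete answer to the question of Miao and Tam.

**Corollary.** *If $\partial M$ is isometric to a round sphere, then $M$ is either a geodesic ball or the antipodal quotient of a rotationally symmetric annulus as in (b). In the second case $M$ is diffeomorphic to $\mathbb{RP}^n$ minus an open ball. In particular, if $M$ is simply connected, it is a geodesic ball.*

The second case does occur [MT2]. Theorems A and B rest on the following uniqueness theorem.

**Theorem C.** *Let $(M,g,f)$ and $(\tilde M,\tilde g,\tilde f)$ be Miao–Tam critical metrics with the same scalar curvature. Let $\phi:\Sigma\to\tilde\Sigma$ be an isometry between boundary components with the same mean curvature. Then $\phi$ extends to an isometry of collar neighbourhoods preserving the potentials, and the universal covers are isometric. If both manifolds are simply connected, $\phi$ extends to an isometry $M\to\tilde M$.*

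The last theorem shows the limits of this rigidity.

**Theorem D.** *Let $p\ge1$ and $q\ge2$, and let $(N^q,g_N)$ be closed and connected with $\mathrm{Ric}_N=(p+1)g_N$. For all small $\varepsilon>0$, the manifold $\overline B^{p+1}\times N$ carries a Miao–Tam critical metric $g_\varepsilon$ with positive potential. Its boundary is a non-Einstein Riemannian product of a round $S^p$ and a rescaling of $N$. As $\varepsilon\to0$, $g_\varepsilon$ converges smoothly to the product of the unit hemisphere and $N$.*

Taking $N=S^q$ gives simply connected examples with connected boundary in every dimension $n\ge4$. They show that "Einstein boundary" in Theorem B cannot be weakened to "boundary with parallel Ricci tensor". They also satisfy $\nabla\mathrm{Ric}\to0$ uniformly while $|E|$ stays bounded away from zero.

### Method

Equation (1.1) degenerates on $\partial M$, and this forces the whole Taylor series of a solution there. The analogous phenomenon at non-degenerate Killing horizons is known [KP]; see also [Ch]. We pass from Taylor series to solutions by a Carleman estimate for the curvature, coupled to transport equations. The idea of such a coupling comes from work on the Einstein equations [Bi, Al]. The scale-invariant form of the estimate is in the spirit of [Ma]. The estimate we need is proved in full.

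## 2. The expansion at the boundary

Put $m=n-1$. Taking the trace of (1.1) gives
$$\nabla^2f=f\,\mathrm{Ric}-\frac{Rf+1}{m}g,\qquad \Delta f=-\frac{Rf+n}{m}. \tag{2.1}$$
Differentiating and commuting derivatives gives the identity of [BDR]:
$$fC_{ijk}=R_{ijkl}f_l+\frac Rm(f_ig_{jk}-f_jg_{ik})-(f_iR_{jk}-f_jR_{ik}). \tag{2.2}$$

In the interior, $g$ and $f$ are real analytic in harmonic coordinates (cf. [CEM]). Indeed, where $f\ne0$, (2.1) is in these coordinates an analytic system whose principal symbol is triangular and elliptic. We do not assume analyticity at the boundary.

Near a boundary component $\Sigma$ write $g=dr^2+h_r$, where $r$ is the distance to $\Sigma$ and $h_0=h$. A prime denotes $\partial_r$. Let $A=\frac12h_r^{-1}h_r'$ and $\theta=\operatorname{tr}A$. We identify symmetric tensors on a slice with endomorphisms using $h_r$.

Along $\Sigma$ we have $\nabla^2f=-g/m$. The mixed components show that $a=f'|_\Sigma$ is constant. The tangential components give $aA|_\Sigma=-I/m$, so $a\neq0$. Hence, with $b=H/m$,
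$$a=1/H,\qquad A|_{\Sigma}=-bI,\qquad f=ar\big(1-\tfrac b2r\big)+O(r^3). \tag{2.3}$$

The tangential part of the Ricci endomorphism is $\mathrm{Ric}_{h_r}-A'-\theta A$. So (2.1) gives
$$f\,(A'+\theta A-\mathrm{Ric}_{h_r})+f'A+\nabla^2_{h_r}f+\frac{Rf+1}{m}I=0, \tag{2.4}$$
$$f''+\theta f'+\Delta_{h_r}f+\frac{Rf+n}{m}=0. \tag{2.5}$$

**Lemma 1.** *The Taylor series of $h_r$ and $f$ at $r=0$ are determined by $(h,H,R)$.*

*Proof.* Denote the coefficients of $r^j$ by $h_{(j)}$, $A_{(j)}$, $f_{(j)}$. Suppose that $h_r$ is determined to order $j$, $A$ to order $j-1$, and $f$ to order $j+1$. By (2.3) this holds for $j=1$.

The coefficient of $r^j$ in (2.4) is $(j+1)aA_{(j)}$ plus terms already determined. Since $a\ne0$, this determines $A_{(j)}$. Then $h_r'=2h_rA$ determines $h_{(j+1)}$, and the coefficient of $r^j$ in (2.5) determines $f_{(j+2)}$. ∎

We need the first terms explicitly. The index $0$ refers to $\partial_r=-\nu$, and $i,j$ are tangential. Put $\lambda=E_{00}$, and let $P$ be the trace-free part of the tangential Ricci tensor. Thus $E_{ij}=P_{ij}-\frac\lambda m g_{ij}$.

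**Lemma 2.** *Along $\Sigma$ we have $E_{0i}=0$ and $P=Z/2$, and*
$$\nabla_0E_{00}=nb\lambda,\qquad \nabla_iE_{00}=\partial_i\lambda,\qquad \nabla_0E_{0i}=\tfrac12\partial_i\lambda,$$
$$\nabla_iE_{0j}=bP_{ij}-\frac{nb\lambda}{m}h_{ij},\qquad \nabla_0E_{ij}=\frac{n+2}{3}bP_{ij}-\frac{nb\lambda}{m}h_{ij}.$$

*Proof.* The $00$ component of (2.1) gives $f_{(3)}=\frac a6\big(\lambda|_\Sigma+\frac Rn-\frac Rm\big)$. By (2.3), tangential derivatives of $f$ are $O(r^3)$. The mixed component of (2.1) is
$$fE_{0i}=\partial_if'-A_i^j\partial_jf=\tfrac a2r^2\,\partial_i(\lambda|_\Sigma)+O(r^3).$$
So on $\Sigma$ we have $E_{0i}=0$, $\nabla_0E_{0i}=\frac12\partial_i\lambda$ and $\nabla_iE_{00}=\partial_i\lambda$.

Since $A=-bI$ on $\Sigma$, differentiating $E_{0j}=0$ tangentially gives $\nabla_iE_{0j}=bE_{ij}-b\lambda h_{ij}$, which is the stated formula. Its trace and $\operatorname{div}E=0$ give $\nabla_0E_{00}=nb\lambda$.

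Let $S=S_1r+S_2r^2+O(r^3)$ be the trace-free part of $A$. We have $h_r=(1-2br)h+O(r^2)$ with $b$ constant. Hence the trace-free Ricci endomorphism of $h_r$ is $(1+2br)Z+O(r^2)$. The trace-free part of (2.4) becomes
$$S'+(\theta+f'/f)S=(1+2br)Z+O(r^2).$$
Here $\theta=-mb+O(r)$ and $f'/f=\frac1r-\frac b2+O(r)$. Comparing coefficients gives
$$2S_1=Z,\qquad 3S_2=\big(m+\tfrac92\big)bS_1 .$$
By (2.1), $fP=f'S+O(r^3)$. Therefore
$$P=S_1+r\big(S_2-\tfrac b2S_1\big)+O(r^2)=\frac Z2\Big(1+\frac{n+2}{3}br\Big)+O(r^2).$$
On tangential endomorphisms, $\nabla_{\partial_r}=\partial_r+[A,\cdot\,]$, and the commutator vanishes on $\Sigma$. This gives the formula for $\nabla_0E_{ij}$. ∎

The Gauss equation reads
$$R_h=\frac{n-2}{n}R-2\lambda+m(m-1)b^2. \tag{2.6}$$
Together with Lemma 2 it gives, along $\Sigma$,
$$C_{0ij}=\frac H6Z_{ij},\qquad C_{0i0}=\frac14\partial_iR_h. \tag{2.7}$$
Since $H\ne0$, this proves the first assertion of Theorem B, including the case $n=3$.

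## 3. Unique continuation and the proof of Theorem C

**Lemma 3.** *Let $(\Sigma,h)$ be closed. Let $B_r$, $0\le r\le\delta$, be a smooth family of formally self-adjoint elliptic first-order operators on a Euclidean vector bundle over $\Sigma$. Let $w$ be a smooth $r$-dependent section of this bundle, and $z$ a smooth $r$-dependent section of another Euclidean bundle over $\Sigma$. Suppose that both vanish to infinite order at $r=0$, and that for some constant $K$,*
$$r|\partial_rw+B_rw|+r|\partial_rz|\le K(|w|+|z|).$$
*Then $w=0$ and $z=0$ for small $r$.*

*Proof.* Write $\dot B=\partial_rB_r$. By ellipticity, uniformly in $r$,
$$\|\dot Bv\|_{L^2(\Sigma)}\le K_0\big(\|B_rv\|_{L^2(\Sigma)}+\|v\|_{L^2(\Sigma)}\big).$$
Decrease $\delta$ so that $\delta\le1$ and $K_0\delta\le\frac14$. From now on, norms and inner products are those of $L^2(r^{-1}dr\,dv_h)$.

Let $v$ vanish to infinite order at $r=0$ and vanish near $r=\delta$. For $\tau\ge3$ put $T=\tau+rB_r$. This operator is formally self-adjoint on each slice, and $r\partial_rT=T-\tau+r^2\dot B$. Integrating the cross term by parts in $r$ gives
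$$\|r\partial_rv+Tv\|^2=\|r\partial_rv\|^2+\|Tv\|^2-\langle Tv,v\rangle+\tau\|v\|^2-\langle r^2\dot Bv,v\rangle .$$
The elliptic estimate gives $\|r^2\dot Bv\|\le\frac14\big(\|Tv\|+(\tau+1)\|v\|\big)$. Hence
$$\|r\partial_rv+Tv\|^2\ge\|Tv\|^2-\tfrac54\|Tv\|\|v\|+\tfrac{3\tau-1}{4}\|v\|^2\ge\tfrac\tau2\|v\|^2. \tag{3.1}$$
The same inequality holds with $B_r$ replaced by $0$, since then $\dot B=0$.

Set $u=(w,z)$ and $\mathcal Pu=r(\partial_rw+B_rw,\ \partial_rz)$. Let $\chi(r)$ be a cutoff equal to $1$ on $[0,\delta/2]$ and to $0$ near $\delta$. Applying (3.1) to the two components of $r^{-\tau}\chi u$ gives
$$\sqrt{\tau/2}\,\|r^{-\tau}\chi u\|\le\|r^{-\tau}\mathcal P(\chi u)\|\le2K\|r^{-\tau}\chi u\|+K_1(\delta/2)^{-\tau},$$
with $K_1$ independent of $\tau$. So $\|(2r/\delta)^{-\tau}\chi u\|$ stays bounded as $\tau\to\infty$. This forces $u=0$ for $r<\delta/2$. ∎

**Proposition 4.** *Let $\Sigma$ be closed and connected. Let $(dr^2+h_r,f)$ and $(dr^2+\tilde h_r,\tilde f)$ be smooth solutions of (2.1) on $U=[0,\delta]\times\Sigma$, with potentials vanishing at $r=0$. If they have the same data $(h,H,R)$, then they coincide for small $r$.*

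*Proof.* Decreasing $\delta$, we may assume that $|f|$ and $|\tilde f|$ are comparable to $r$. Below, $K$ denotes various constants.

*Step 1: a common bundle.* Let $V$ be the pullback to $U$ of $\mathbb Re_0\oplus T\Sigma$, with the metric $1\oplus h$. Parallel transport for $g$ along the $r$-lines to $r=0$ defines a bundle isometry $\vartheta:(TU,g)\to V$ with $\vartheta(\partial_r)=e_0$. It carries the Levi-Civita connection to a metric connection $\nabla$ on $V$ with $\nabla_{\partial_r}=\partial_r$. It carries $\operatorname{grad}f$ to a section $\xi$ of $V$, and the curvature to a section $\mathcal R$ of $\Lambda^2V\otimes\mathfrak{so}(V)$.

Do the same for the second solution, and set
$$w=\tilde{\mathcal R}-\mathcal R,\quad \alpha=\tilde\vartheta-\vartheta,\quad\omega=\tilde\nabla-\nabla,\quad\zeta=\tilde\xi-\xi,\quad\varphi=\tilde f-f.$$
By Lemma 1, all of these vanish to infinite order at $r=0$. Note that $\alpha(\partial_r)=0$ and $\omega(\partial_r)=0$.

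*Step 2: transport equations.* For an $r$-independent vector field $X$ on $\Sigma$,
$$\partial_r(\vartheta X)=\nabla_Xe_0,\qquad[\partial_r,\nabla_X]=\mathcal R(e_0,\vartheta X),$$
$$\partial_rf=\langle\xi,e_0\rangle,\qquad\partial_r\xi=f\,\mathrm{Ric}(\mathcal R)e_0-\frac{Rf+1}{m}e_0.$$
The first two equations express the vanishing of torsion and the definition of curvature. The last is (2.1), where $\mathrm{Ric}(\mathcal R)$ is the Ricci contraction in the fixed metric of $V$. Subtracting the equations for the two solutions gives
$$|\partial_r\alpha|\le K|\omega|,\quad|\partial_r\omega|\le K(|w|+|\alpha|),\quad|\partial_r\varphi|\le|\zeta|,\quad|\partial_r\zeta|\le K(|w|+|\varphi|). \tag{3.2}$$

*Step 3: the curvature equation.* On $\Lambda^*V\otimes\mathfrak{so}(V)$, let $\mathrm{cl}(v)=v\wedge{}-\iota_v$ act on the first factor. For a local $r$-independent orthonormal frame $e_0,\dots,e_m$ of $V$, set
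$$D=\sum_{i=0}^m\mathrm{cl}(e_i)\nabla_{\vartheta^{-1}e_i}.$$
This is the operator $d^\nabla+(d^\nabla)^*$. The Bianchi identities show that $d^\nabla\mathcal R=0$, and that $(d^\nabla)^*\mathcal R$ is the Cotton tensor up to sign and order of indices. So (2.2) gives
$$D\mathcal R=f^{-1}\mathcal B(\mathcal R,\xi),$$
where $\mathcal B$ is a bilinear bundle map depending only on the metric of $V$. The second solution satisfies the corresponding equation with the same $\mathcal B$. Thus
$$Dw=(D-\tilde D)\tilde{\mathcal R}+\tilde f^{-1}\mathcal B(\tilde{\mathcal R},\tilde\xi)-f^{-1}\mathcal B(\mathcal R,\xi).$$
The operator $D-\tilde D$ involves $\tilde\vartheta^{-1}-\vartheta^{-1}$ and $\omega$, but none of their derivatives. Since $\tilde{\mathcal R}$ is smooth up to $r=0$,
$$|Dw|\le K\big(|\alpha|+|\omega|+r^{-1}|w|+r^{-1}|\zeta|+r^{-2}|\varphi|\big). \tag{3.3}$$

*Step 4: conclusion.* We have
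$$-\mathrm{cl}(e_0)D=\partial_r+L_r,\qquad L_r=-\sum_{j=1}^m\mathrm{cl}(e_0)\mathrm{cl}(e_j)\nabla_{\vartheta^{-1}e_j}.$$
The vectors $\vartheta^{-1}e_j$, $j\geq1$, form a frame of the slice, so $L_r$ is an elliptic operator on $\Sigma$. The endomorphisms $\mathrm{cl}(e_0)\mathrm{cl}(e_j)$ are skew-symmetric. Therefore $B_r=\frac12(L_r+L_r^*)$, with the adjoint taken for $dv_h$, differs from $L_r$ by a bounded term of order zero.

Put $z=(\alpha,\omega,\zeta,\varphi/r)$. By (3.2) and (3.3), the pair $(w,z)$ satisfies the hypotheses of Lemma 3. Hence $\alpha=0$ and $\varphi=0$ for small $r$, which means that $g=\tilde g$ and $f=\tilde f$ there. ∎

**Proof of Theorem C.** The statement about collars is Proposition 4.

Call a germ $\psi$ of a local isometry between the interiors *admissible* if $\tilde f\circ\psi=f$. For $\eta>0$, the sets $\{|f|\ge\eta\}$ and $\{|\tilde f|\ge\eta\}$ are compact subsets of the interiors. Their points are therefore centres of interior normal balls of a uniform radius. An admissible germ at a point $x$ with $|f(x)|\ge\eta$ extends to such a ball as $\exp_{\psi(x)}\circ\, d\psi_x\circ\exp_x^{-1}$. By analyticity the extension is again admissible.

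Consequently admissible germs, and likewise their inverses, can be continued along every interior path. The monodromy theorem gives mutually inverse isometries between the universal covers of the interiors, preserving the potentials. These isometries intertwine the flows of $\nabla f/|\nabla f|^2$ and $\tilde\nabla\tilde f/|\tilde\nabla\tilde f|^2$. Those fields are smooth near the boundaries and transverse to them, so the isometries extend smoothly to the boundaries. If both manifolds are simply connected, the resulting isometry extends the collar isometry from which we started. ∎

## 4. Proofs of Theorems B and A

**Proof of Theorem B.** The first assertion follows from (2.7). Assume now that $\mathrm{Ric}_h=(n-2)kh$.

*Step 1: a model with the same boundary data.* Put
$$c=\frac{R}{nm},\qquad\mu=\frac{n-2}{2}(k-c-b^2).$$
Define analytic functions $\rho$ and $F$ by
$$\rho''=-c\rho+\mu\rho^{1-n},\qquad\rho(0)=1,\quad\rho'(0)=-b,$$
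$$F''=-(c+m\mu\rho^{-n})F-\tfrac1m,\qquad F(0)=0,\quad F'(0)=a.$$
The first equation has the first integral $\rho'^2+c\rho^2+\frac{2\mu}{n-2}\rho^{2-n}=k$. The radial and tangential Ricci eigenvalues of $\bar g=dr^2+\rho^2h$ are therefore
$$-m\frac{\rho''}{\rho}=mc-m\mu\rho^{-n},\qquad-\frac{\rho''}{\rho}+(n-2)\frac{k-\rho'^2}{\rho^2}=mc+\mu\rho^{-n}.$$
So $\bar g$ has scalar curvature $R$ and trace-free Ricci tensor
$$\bar E=\mu\rho^{-n}(\bar g-n\,dr^2). \tag{4.1}$$

The equation for $F$ is the radial component of (2.1). The tangential component is $G:=F'\rho'-F\rho''+\rho/m=0$. Now $G(0)=-ab+1/m=0$. Also $G'=0$, because $\rho'''=-(c+m\mu\rho^{-n})\rho'$. Thus $(\bar g,F)$ solves (2.1) with data $(h,H,R)$. By Proposition 4, $(g,f)=(\bar g,F)$ near $\Sigma$.

If $\mu=0$, then $E$ vanishes near $\Sigma$, hence everywhere by analyticity. By [MT2, Theorem 1.1], $M$ is a geodesic ball. Assume from now on that $\mu\ne0$.

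*Step 2: the normal exponential map.* Let $(0,\ell)$, with $\ell\le\infty$, be the maximal interval on which $\rho$ is defined and positive and $F\ne0$. Let $\gamma_x$ be the inward normal geodesic from $x\in\Sigma$.

By analyticity, $f(\gamma_x(r))=F(r)$ as long as $r<\ell$ and $\gamma_x$ stays in the interior. Since $f=0$ on $\partial M$, the geodesic cannot return to the boundary before time $\ell$. So $\Phi(r,x)=\gamma_x(r)$ is defined on $[0,\ell)\times\Sigma$. The coefficients of $\Phi^*g$ are inner products of Jacobi fields along $\gamma_x$, and so are analytic in $r\in(0,\ell)$. Hence $\Phi^*g=\bar g$.

Suppose that $\Phi(r,x)=\Phi(s,y)$ with $0<r,s<\ell$. By (4.1), $\partial_r$ spans the unique one-dimensional eigenspace of the Ricci tensor. So $\gamma_x'(r)=\pm\gamma_y'(s)$.

- If the sign is $+$, following this geodesic backwards to its first boundary point gives $(r,x)=(s,y)$.
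- If the sign is $-$, then $\gamma_x$ first returns to $\partial M$ at time $r+s$, at the point $y$.

*Step 3: the covering.* If $\ell=\infty$, the second alternative cannot occur. Then $\Phi$ embeds an infinitely long collar, in which $\Phi(r,x)$ has distance $r$ from $\Sigma$. This contradicts compactness, so $\ell<\infty$.

Since $|E|$ is bounded on $M$, (4.1) shows that $\rho$ has a positive lower bound on $[0,\ell)$. By its equation, $\rho$ then extends as a positive solution beyond $\ell$. Maximality of $\ell$ gives $F(\ell)=0$.

Thus $\Phi$ extends to a local isometry $[0,\ell]\times\Sigma\to M$ taking interior to interior and boundary to boundary. By compactness it is a covering map. By Step 2, the fibre through an interior point $(r,x)$ contains at most one other point, namely $(\ell-r,\gamma_x(\ell))$. So the degree is $1$ or $2$, which gives (b) or (c).

It remains to show that $\mu>0$. Integrating $\operatorname{div}(\bar E(\nabla F))=F|\bar E|^2$ over $W=[0,\ell]\times\Sigma$ gives
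$$\int_WF|\bar E|^2=-m\mu\int_{\partial W}\rho^{-n}\partial_\nu F.$$
The sign of $\partial_\nu F$ is opposite to that of $F$ in the interior. Hence $\mu>0$. ∎

**Proof of Theorem A.** Along $\Sigma$, Lemma 2 gives
$$\partial_r|E|^2=2\lambda\nabla_0E_{00}+2E^{ij}\nabla_0E_{ij}=2b\Big(\frac{n^2}{m}\lambda^2+\frac{n+2}{3}|P|^2\Big).$$
We have $\nabla f=a\partial_r$, $ab=1/m$ and $P=Z/2$, and $|\mathrm{Ric}|^2-|E|^2$ is constant. This proves (1.2).

Clearly (3) implies (1) and (2). If (1) holds, then (1.2) gives $\lambda=0$ and $Z=0$ on $\Sigma$. If (2) holds, then $\nabla_0E_{00}=0$, so $\lambda=0$ by Lemma 2. Polarizing (2) and using Lemma 2 again gives
$$0=\nabla_0E_{ij}+\nabla_iE_{0j}+\nabla_jE_{0i}=\frac{n+8}{6}\,bZ_{ij},$$
so $Z=0$ in this case too.

In either case $R_h$ is constant by (2.6), so Theorem B applies to $\Sigma$. By (4.1), $-m\mu=\lambda|_\Sigma=0$. Step 1 of the preceding proof now shows that $M$ is a geodesic ball. ∎

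## 5. Proof of Theorem D

Let $n=p+q+1$, $m=n-1$ and $\Lambda=p+1$. We look for
$$g=dt^2+\alpha(t)^2g_{S^p}+\beta(t)^2g_N,\qquad u=u(t),\qquad0\le t\le\ell,$$
satisfying
$$\nabla^2u=u\,\mathrm{Ric}-(\Lambda u+\varepsilon)g,\qquad\Delta u=-\Lambda u-n\varepsilon. \tag{5.1}$$
For $\varepsilon>0$, the function $f=u/(m\varepsilon)$ then solves the equation in (1.1).

Put $x=\alpha'/\alpha$, $y=\beta'/\beta$, $\theta=px+qy$ and $v=u'$. The tangential components of (5.1) and its second equation read
$$\begin{aligned}x'+\theta x+\frac{vx+\varepsilon}{u}&=\frac{p-1}{\alpha^2}-\Lambda,\\ y'+\theta y+\frac{vy+\varepsilon}{u}&=\frac{\Lambda}{\beta^2}-\Lambda,\\ v'+\theta v+\Lambda u+n\varepsilon&=0.\end{aligned} \tag{5.2}$$
For $\varepsilon=0$ there is the *background solution* $(\alpha,\beta,u)=(\sin t,1,\cos t)$ on $[0,\pi/2]$.

*Step 1: the remaining equation.* For a solution of (5.2), define $Q$ by
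$$\nabla^2u-u\,\mathrm{Ric}+(\Lambda u+\varepsilon)g=uQ\,dt^2.$$
Using (5.2) to eliminate second derivatives, we find
$$Q=-\frac{2(\theta v+m\varepsilon)}{u}-\theta^2+px^2+qy^2+\frac{p(p-1)}{\alpha^2}+\frac{q\Lambda}{\beta^2}-m\Lambda. \tag{5.3}$$
The trace of the defining equation gives $Q=m\Lambda-R_g$. Its divergence then gives $\frac u2Q'=(uQ)'+\theta uQ$. So $(u\alpha^p\beta^q)^2Q$ is constant. If $g$ and $u$ are smooth up to an endpoint where $\alpha=0$ or $u=0$, it follows that $Q\equiv0$, and (5.1) holds.

*Step 2: solutions near the two ends.* We use the classical Briot–Bouquet theorem with parameters $\kappa$. Suppose that $G(t,Y,\kappa)$ and $Y_0(\kappa)$ are analytic, that $G(0,Y_0(\kappa),\kappa)=0$, and that $\partial_YG$ has no positive integer eigenvalue at these points. Then $tY'=G$ has a unique local analytic solution with $Y(0)=Y_0(\kappa)$, and it is jointly analytic in $(t,\kappa)$. Below, $O(t)$ denotes $t$ times an analytic function of all the variables.

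Near $t=0$, write $\alpha=te^{t\xi}$ and $x=t^{-1}+\eta$. Then (5.2) becomes
$$t\xi'=\eta-\xi,\qquad t\eta'=-2(p-1)\xi-2p\eta-qy-\frac vu+O(t),$$
$$ty'=-py+O(t),\quad tv'=-pv+O(t),\quad t\beta'=O(t),\quad tu'=O(t).$$
Take the initial values $\xi=\eta=y=v=0$, $u=1$, $\beta=\beta_0$. The eigenvalues of $\partial_YG$ are $-2,\,1-2p,\,-p,\,-p,\,0,\,0$. We obtain an *inner family* of solutions with parameters $(\beta_0,\varepsilon)$.

By uniqueness and the symmetry $t\mapsto-t$, the function $\alpha$ is odd with $\alpha'(0)=1$, while $\beta$ and $u$ are even. So $g$ and $u$ close up smoothly at $t=0$.

Near $t=\ell$, use the variable $r=\ell-t$. The system (5.2) keeps its form when $x,y,v$ are defined using $r$-derivatives, as they are in this paragraph only. With $u=r\psi$ it becomes
$$r\psi'=v-\psi,\qquad rx'=-\frac{vx+\varepsilon}{\psi}+O(r),\qquad ry'=-\frac{vy+\varepsilon}{\psi}+O(r),$$
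while $rv'$, $r\alpha'$ and $r\beta'$ are $O(r)$. Take the initial values $\psi=v=a$, $x=y=-\varepsilon/a$, $\alpha=\alpha_1$, $\beta=\beta_1$. The eigenvalues are $-1,-1,-1,0,0,0$. We obtain an *outer family*, analytic across $t=\ell$, with parameters $(\alpha_1,\beta_1,a,\ell,\varepsilon)$.

By Step 1, both families satisfy $Q=0$.

*Step 3: matching.* The background solution corresponds to $\varepsilon=0$ and $(\beta_0,\alpha_1,\beta_1,a,\ell)=(1,1,1,1,\pi/2)$. For nearby parameters, both families extend past $t=\pi/4$ and depend smoothly on the parameters. Let
$$\Psi_\varepsilon(\beta_0,\alpha_1,\beta_1,a,\ell)\in\mathbb R^5$$
be the difference of their values of $(\alpha,\alpha',\beta,\beta',u)$ at $t=\pi/4$. Since $\theta\ne0$ there, the equation $Q=0$ and (5.3) express $u'$ as a smooth function of these five values and $\varepsilon$. So a zero of $\Psi_\varepsilon$ gives a smooth solution of (5.1) on $\overline B^{p+1}\times N$.

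We claim that $d\Psi_0$ is invertible at the background parameters. An element of its kernel gives inner and outer variations with the same Cauchy data at $\pi/4$. They join to a solution $(\dot\alpha,\dot\beta,\dot u)$ of the linearized system that is smooth on $[0,\pi/2]$. Since $y=0$ on the background, the second equation of (5.2) linearizes to
$$\dot\beta''+(p\cot t-\tan t)\dot\beta'+2(p+1)\dot\beta=0.$$

Write the unit sphere $S^{p+2}$ as $dt^2+\sin^2t\,g_{S^p}+\cos^2t\,g_{S^1}$. Then $\dot\beta$ is a Lipschitz function on this sphere that solves $\Delta\dot\beta+2(p+1)\dot\beta=0$ off two submanifolds of codimension at least two. It is therefore a weak solution on the whole sphere. The eigenvalues of $-\Delta$ on $S^{p+2}$ are $0,\ p+2,\ 2p+6,\dots$, and $p+2<2p+2<2p+6$. Hence $\dot\beta=0$.

In particular $\dot\beta_0=0$. So the inner variation vanishes, and with it the whole linearized solution. Differentiating $u(\ell)=0$ now gives $\dot\ell=0$. Evaluating at $t=\pi/2$ then gives $\dot\alpha_1=\dot\beta_1=\dot a=0$. This proves the claim.

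The implicit function theorem gives solutions for all small $\varepsilon$. After identifying the domains by rescaling $t$, they converge smoothly to the background. In particular $u>0$ on $[0,\ell)$. For $\varepsilon>0$, the pair $(g,\ u/(m\varepsilon))$ is thus a Miao–Tam critical metric with positive potential. The boundary metric $\alpha_1^2g_{S^p}+\beta_1^2g_N$ has Ricci eigenvalues close to $p-1$ and $p+1$, so it is not Einstein. ∎
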